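\documentclass[12pt]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Sg}{Sg}
\def\A{\mathbb{A}}
\def\K{\mathbb{K}}
\def\Z{\mathbb{Z}}
\def\var{\mathcal{V}}
\def\W{\mathcal{W}}
\def\meet{\wedge}
\def\join{\vee}
\newcommand{\tup}[1]{\mathbf{#1}}

\begin{document}

\title{The Finite Basis Problem is Decidable for Nilpotent Algebras in Congruence Modular Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an algorithm that decides whether a finite nilpotent algebra of finite signature in a congruence modular variety is finitely based, and that produces a basis when there is one. We also show that every such algebra is a direct factor of a finitely based finite nilpotent algebra.
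\end{abstract}

\maketitle

\section{Introduction}

This article determines which finite nilpotent algebras in congruence modular varieties have a finite basis for their identities. All signatures are assumed to be finite.

The question starts with groups. Roger Lyndon proved in \cite{lyndon} that nilpotent groups are finitely based. The modular commutator makes it possible to ask about nilpotent algebras in general. Michael Vaughan-Lee \cite{vl}, followed by Ralph Freese and Ralph McKenzie \cite[Chapter 14]{fm}, obtained a finite basis for every finite nilpotent algebra in a modular variety that factors into algebras of prime power order.

That extra hypothesis is now well understood. Keith Kearnes related it to free spectra in \cite{kearnes}. Erhard Aichinger and Neboj{\v s}a Mudrinski \cite{aichmud} showed that it amounts to \textbf{supernilpotence}, the vanishing of one of the higher commutators of Andrei Bulatov \cite{bul}. Andrew Moorhead \cite{moorhead} extended the theory of these commutators to all modular varieties, and gives the finite basis theorem as one of its motivations.

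A finite nilpotent algebra, even a loop, need not be supernilpotent. Such an algebra has nontrivial commutator terms of unbounded arity, and the classical argument does not apply. Individual cases have been treated by studying the functions that describe a central extension, see \cite{mw}. For example, Peter Mayr \cite{mayr} proved that a nilpotent loop of order $12$ proposed by Vaughan-Lee is finitely based. Nilpotence alone is not sufficient, as Example \ref{ex:36} illustrates, so the problem is to tell the two cases apart. For arbitrary finite algebras this is Tarski's finite basis problem, which McKenzie proved undecidable in \cite{mck}. For nilpotent algebras we prove the opposite.

\begin{thm}\label{thm:main}
There is an algorithm which, given a finite nilpotent algebra $\A$ in a congruence modular variety, decides whether $\A$ is finitely based, and outputs a finite basis if it is.
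\end{thm}

The algorithm rests on a structural result, Theorem \ref{thm:char}. It says that a finite basis can fail to exist in only one way: the alternating sums of a single central extension over cubes of growing dimension never split. The same methods give a form of Lyndon's theorem that needs no extra hypothesis.

\begin{thm}\label{thm:envelope}
For $\A$ as above there is a finite nilpotent algebra $\mathbb{B}$ such that $\A\times\mathbb{B}$ has a Mal'cev term and is finitely based.
\end{thm}

We borrow several ideas. The ordering of words in Section \ref{sec:rep} is that of Aichinger, Mayr and McKenzie \cite{amm} and of Sam and Snowden \cite{ss}, and we combine it with Buchberger's criterion. Lemma \ref{lem:gen} is an effective special case of a theorem of Aichinger and Mayr \cite{am}. Proposition \ref{prop:local} is modeled on the local characterization of polynomials of low degree, see \cite{kr}. Our separate treatment of equal and unequal characteristic follows the representation theory of categories of vector spaces, see \cite{kuhn}.

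The article is organized in the following way. Section 2 collects background. Section 3 translates the finite basis problem into a question about central extensions. Sections 4 and 5 show that the relevant extensions have a computable finite description. Section 6 identifies the obstruction to a finite basis, and the two theorems are proved in Section 7.

\section{Preliminaries}

\subsection{Background}

Tuples are written in bold, and $[N]=\{1,\dots,N\}$. We fix a finite nilpotent algebra $\A$ in a modular variety, and let $\var$ be the variety that it generates. Its free algebra on $\tup{x}=(x_1,\dots,x_N)$ is $F_N$. By \cite[Theorem 6.2]{fm}, $\A$ has a Mal'cev term $m$, which can be found by search. We make $m$ a basic operation and regard constants as unary operations. This does not affect the finite basis problem, and a basis is easily translated back.

Let $\var^{(n)}$ be the variety defined by the $n$-variable identities of $\var$. It consists of the algebras whose $n$-generated subalgebras are in $\var$. By Birkhoff \cite{birk}, it has a finite basis that can be read from the operation tables of $F_n$. So $\A$ is finitely based if and only if $\var=\var^{(n)}$ for some $n$.

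By a \textbf{module} we mean an algebra on an abelian group in which $m(x,y,z)=x-y+z$ and each basic operation has the form $f(\tup z)=\sum_j f_j(z_j)$ for endomorphisms $f_j$. We need two facts about an algebra $C$ with Mal'cev operation $m$.

\begin{prop}[see Chapters 7 and 9 of \cite{fm}]\label{prop:central}
To each central congruence of $C$ there belongs a module $Z$ in the variety generated by $C$. The group $Z$ acts freely on $C$, its orbits are the congruence classes, and
$$f(\tup c+\tup z)=f(\tup c)+f(\tup z)$$
for every basic operation $f$. The submodules of $Z$ correspond to the congruences below the given one.
\end{prop}

\begin{prop}[see Theorem 14.1 of \cite{fm}]\label{prop:center}
A pair $\langle a,b\rangle$ is in the center of $C$ if and only if $(\langle u,v\rangle,c)\mapsto m(u,v,c)$ is a homomorphism from $\Sg(\langle a,b\rangle,\langle b,b\rangle)\times C$ to $C$.
\end{prop}

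The following consequence of Proposition \ref{prop:central} will be used twice.
\begin{equation}\label{eq:diff}
\parbox{0.85\textwidth}{If homomorphisms $\phi,\psi:Y\to C$ agree modulo $Z$, then $y\mapsto\psi(y)-\phi(y)$ is a homomorphism from $Y$ to $Z$.}
\end{equation}
Notice also that a cyclic submodule is a subalgebra generated by $0$ and one more element. In $\var^{(2)}$ it therefore has size at most $|F_2|$.

\subsection{A Central Series}\label{sec:series}

\begin{lem}\label{lem:series}
One can compute $k_0\geq3$, primes $q_0,\dots,q_{l-1}$, and finite sets of $k_0$-variable identities defining subvarieties $\var=\var_0\supseteq\dots\supseteq\var_l$, with $\var_l$ trivial, such that the following hold. Here $\theta_i$ denotes the least congruence of an algebra with quotient in $\var_i$, and $d$ is the product of the distinct $q_i$.
\begin{enumerate}
\item In each member of $\var_i$ the congruence $\theta_{i+1}$ is central, and its module is annihilated by $q_i$.
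\item For some $e$, the variety $\var_e$ consists of the abelian members of $\var$ whose module is annihilated by $d$. The later $\var_i$ are defined in the same way by divisors of $d$.
\item The variety $\var^{(k_0)}$ is nilpotent.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Sigma_0=\{x\approx y\}$. Let $\Sigma_{j+1}$ state that $\langle u,v\rangle$ is central for each $u\approx v$ in $\Sigma_j$. Because $F_2$ is finite, Proposition \ref{prop:center} expresses this by finitely many identities. A member of $\var^{(3)}$ satisfies $\Sigma_j$ exactly when it is nilpotent of class at most $j$.

Every module in $\var$ is annihilated by $\vareps=|F_2|!$. Choose a chain of divisors from $\vareps$ down to $1$, with prime ratios, that passes through the product of the primes dividing $\vareps$. Between $\Sigma_{j+1}$ and $\Sigma_j$ insert, for each $a$ in this chain, the variety defined by $\Sigma_{j+1}$ and the identities $v+a(u-v)\approx v$ for $u\approx v$ in $\Sigma_j$. These can be written with $m$. Stop at the nilpotence class of $\A$, and let $k_0$ bound the number of variables used.
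\end{proof}

Many proofs go by downward induction on $i$, with the following notation. We put $\W=\var_i$, $\W'=\var_{i+1}$ and $q=q_i$. We let $X=X_N$ be the free algebra of rank $N$ in $\W$, and $X'=X/\theta_{i+1}$, which is free in $\W'$. For $C\in\W$, the module of $\theta_{i+1}$ is $Z(C)$, and $Z=Z(X)$.

For $z\in Z(X_{k_0})$ and $\tup t\in X^{k_0}$, let $z(\tup t)\in Z$ be the image of $z$ under the substitution $\tup t$. We call these elements \textbf{basic}. They generate $Z$ as a group, since they span a submodule modulo which the identities of $\W'$ hold. There are two cases.
\begin{enumerate}
\item[(S1)] If $i<e$, then $z(\tup t)$ depends only on the image of $\tup t$ in $X'$. This follows from \eqref{eq:diff}, because $Z\in\var_e\subseteq\W'$.
\item[(S2)] If $i\geq e$, then $Z$ is generated by those $z(\tup t)$ for which $\tup t$ consists of free generators. Indeed, the module of the abelian algebra $X$ is generated by the differences $x_j-x_1$ and $f(x_1,\dots,x_1)-x_1$, and $Z$ is an integer multiple of it.
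\end{enumerate}

Throughout, $p$ is a prime and $\K$ is a finite field of characteristic $p$ containing primitive $q_i$th roots of unity for all $q_i\neq p$.

\subsection{Representations and Words}\label{sec:rep}

A \textbf{representation} is a sequence of finite dimensional $\K$-spaces $M(N)$, $N\geq1$, with functorial maps $\pi^*:M(b)\to M(N)$ for surjections $\pi:[N]\to[b]$. These are the $\mathbf{FS}^{\mathrm{op}}$-modules of \cite{ss}. Elements of $M(N)$ have \textbf{length} $N$, and $\pi^*g$ is a \textbf{pullback} of $g$.

The free representation on one element of length $b$ has as basis the words that use each letter of $[b]$. By a \textbf{free} representation we mean a finite direct sum of these. For a finite alphabet $S$, the representation $N\mapsto\K[S^N]$ is free, as one sees by sorting words according to their sets of letters. For the same reason, tensor products of free representations are free.

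A surjection is \textbf{ordered} if its values first occur in increasing order. A word \textbf{divides} its pullbacks along ordered surjections.

\begin{prop}[Section 8 of \cite{ss}, compare \cite{amm}]\label{prop:noeth}
Divisibility is a well partial order on the words over a finite alphabet. Subrepresentations of finitely generated representations are finitely generated.
\end{prop}

The representations and maps in our algorithms will be computable in each length. We call $M$ \textbf{effective} if, for any finite list of its elements, one can compute generators for the kernel of the corresponding map from a free representation to $M$. One can then compute generators for the kernel of any map into $M$ from a representation with finitely many given generators.

\begin{lem}\label{lem:eff}
Free representations are effective. Effectiveness is preserved by subrepresentations, extensions, tensor products, and quotients by finitely many given elements.
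\end{lem}

\begin{proof}
Let $S$ be a subrepresentation of a free representation, given by generators. Use disjoint alphabets for the free summands, and order words of equal length lexicographically. Ordered pullback preserves this order. The \emph{initial word} of a nonzero element is the largest word occurring in it. Search for a number $b$, at least the length of each generator, such that every initial word of $S$ of length at most $b^2$ is divisible by one of length at most $b$. The search ends by Proposition \ref{prop:noeth}.

We claim that this divisibility holds in all lengths. Write a nonzero $s\in S$ as $\sum_j\pi_j^*g_j$, with $\pi_j$ ordered and $g_j\in S$ of length at most $b$. Minimize the largest initial word $w$ of a summand, and then the number of summands with initial word $w$. Suppose that the first two summands have this initial word. The pair $(\pi_1,\pi_2)$ takes at most $b^2$ values, so $\pi_j=\rho_j\pi$ for $j=1,2$, where $\pi,\rho_1,\rho_2$ are ordered and the $\rho_j^*g_j$ have length at most $b^2$. For some scalar $a$ the initial words cancel in $\rho_1^*g_1-a\rho_2^*g_2$. By repeated division, this element is a sum of ordered pullbacks from lengths at most $b$, all with smaller initial words. Applying $\pi^*$ contradicts minimality. So $w$ is the initial word of $s$, which proves the claim.

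Now let $P\to Q$ be a map of free representations. Apply the claim to its graph $S\leq P\oplus Q$, with the letters of $Q$ larger than those of $P$. An element lies in $P$ exactly when its initial word does. Hence the kernel $S\cap P$ is generated in lengths at most $b$.

Subrepresentations are immediate. For an extension, first compute the relations in the quotient, and then the relations among the resulting elements of the subrepresentation. For a quotient, add the given elements to the list. Finally, a finite list in $M\otimes M'$ lies in $M_0\otimes M_0'$, where $M_0,M_0'$ are finitely generated. Finite presentations of these give a finite presentation of $M_0\otimes M_0'$.
\end{proof}

For example, $N\mapsto\K^{[N]}$ is effective. It is the quotient of $\K[\{0,1\}^N]$ by the relations $[S\cup T]=[S]+[T]$ for disjoint $S,T\subseteq[N]$, and these are pullbacks from lengths at most $3$.

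\section{Central Extensions and Finite Bases}

Let $\mathcal L$ be the finite set of modules in $\var$, up to isomorphism, that have prime exponent and size at most $|F_2|$. Take $L\in\mathcal L$. A \textbf{cochain} on an algebra $C$ is a family $c=(c_f)$, where $c_f:C^k\to L$ for each basic operation $f$ of arity $k$. It defines an algebra $E(c)$ on $C\times L$ by
$$f(\tup a,\tup u)=\big(f(\tup a),\,f(\tup u)+c_f(\tup a)\big).$$
The \textbf{coboundary} of $\sigma:C\to L$ is given by $(\delta\sigma)_f(\tup a)=f(\sigma\tup a)-\sigma(f(\tup a))$. Let $H_L(F_N)$ be the space of cochains on $F_N$ modulo coboundaries. Then $H_L$ is a contravariant functor on the algebras $F_N$.

\begin{defn}
Let $H$ be a contravariant functor from the algebras $F_N$ to vector spaces. For $h\in H(F_N)$ and $\tup t\in F_N^n$, let $h[\tup t]\in H(F_n)$ be the pullback of $h$ along the homomorphism $x_j\mapsto t_j$. We say that $h$ is \textbf{$n$-null} if $h[\tup t]=0$ for all $\tup t\in F_N^n$.
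\end{defn}

We have $h[\tup t][\tup s]=h[\tup s(\tup t)]$. So the $n$-null elements form a subfunctor, and these subfunctors decrease with $n$.

\begin{prop}\label{prop:reduce}
For $n\geq k_0$, we have $\var=\var^{(n)}$ if and only if no $H_L$ with $L\in\mathcal L$ has a nonzero $n$-null element.
\end{prop}

\begin{proof}
Let $c$ be a cochain on $F_N$. If it is a coboundary, then $E(c)\cong F_N\times L\in\var$. If $E(c)\in\var$, then the projection onto $F_N$ has a section, so $c$ is a coboundary.

Similarly, $E(c)\in\var^{(n)}$ exactly when the class of $c$ is $n$-null. Indeed, if $E(c)\in\var^{(n)}$, then each $\phi:F_n\to F_N$ lifts to $E(c)$, so $c\phi$ is a coboundary. Conversely, each $n$-generated subalgebra of $E(c)$ lies in the image of some $E(c\phi)$. Thus a nonzero $n$-null class shows that $\var\ne\var^{(n)}$.

Now suppose that $\var\neq\var^{(n)}$. For some $N$, the map from the free algebra $F$ of rank $N$ in $\var^{(n)}$ onto $F_N$ has kernel $\tau\neq0$. Since $F_N$ is finite, $\tau$ is finitely generated, so it has a lower cover $\rho$. The minimal congruence $\tau/\rho$ is central by Lemma \ref{lem:series}(3). Its module $L$ is cyclic and has no proper nonzero submodule, so $L\in\mathcal L$. Choosing a transversal gives $F/\rho\cong E(c)$ for a cochain $c$ on $F_N$, and this algebra is in $\var^{(n)}\setminus\var$.
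\end{proof}

The next example is the pattern for Section \ref{sec:obs}. Identities built from arbitrarily long products play a similar role in Bryant's pointed group \cite{bryant}.

\begin{ex}\label{ex:36}
Write $\hat u\in\{0,1\}\subseteq\Z_3$ for $u\in\Z_2$, and let $\chi:\Z_3\to\Z_2$ be the indicator function of $0$. Let $\A$ be the group $\Z_2\times\Z_3^2\times\Z_2$ with the additional operations
$$\mu(u,v,v',w)=(0,\hat u,\hat u,0),\qquad \nu(u,v,v',w)=(0,0,0,\chi(v)+\chi(v')).$$
This algebra is nilpotent and satisfies $\nu(\mu(y_1)+\dots+\mu(y_k))\approx0$ for every $k$. Let $L$ be the module of the last coordinate, and let $B$ be the quotient given by the first two coordinates.

A homomorphism $(u,v):F_N\to B$ gives a cochain with $c_\nu=\chi\circ v$ and all other components zero. Its class $h_u$ depends only on $u\in\Hom(F_N,\Z_2)$, because any $(u,v,v')$ lifts to a homomorphism into $\A$. Set $h=\sum_u h_u$. For $n<N$ and $\phi:F_n\to F_N$, the fibers of $u\mapsto u\phi$ have even size. So $h$ is $n$-null.

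The functions $u\mapsto\widehat{u(t)}=(-1)^{u(t)}-1$, for $t\in F_N$, span all $\Z_3$-valued functions that vanish at $u=0$. Choose $t_1,\dots,t_k$ so that $\sum_j\widehat{u(t_j)}\ne0$ for exactly one $u$. In the extension given by the sum of our cochains, $\nu(\sum_j\mu(t_j,0))$ has last coordinate $2^N-1\neq0$. Hence $h\neq0$, and $\A$ is not finitely based.
\end{ex}

\section{Relations Among Functions}

We use the notation of Section \ref{sec:series}. Let $\Fun(X^k)$ be the space of functions $X^k\to\K$. A surjection $[N]\to[b]$ induces a homomorphism $X_N\to X_b$, so these spaces form a representation. The group $G=Z^k$ acts freely on $X^k$, and its invariant functions form $\Fun(X'^k)$. For $z\in G$ put
$$(D_zg)(x)=g(x+z)-g(x).$$

If $q=p$, we say that $g$ has \textbf{degree} at most $a$ when all products of $a+1$ operators $D_z$ annihilate it. It is enough to check this for $z$ in a generating set of $G$. If $g$ is constant on the orbits of a subgroup of index $s$, then its degree is less than $s$.

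If $q\neq p$, then $g$ is the sum of its components $g_\lambda$, where $\lambda:G\to\K^\times$ is a character and $g_\lambda(x+z)=\lambda(z)g_\lambda(x)$. Each component is a linear combination of translates of $g$.

\begin{prop}\label{prop:fun}
The representations $\Fun(X^k)$ are effective. When $q=p$, so is $Z^*=\Hom(Z,\K)$.
\end{prop}

\begin{proof}
For the trivial variety, $\Fun(X^k)$ is free. Assume that the result holds for $\W'$.

Suppose $q=p$. Evaluate a functional on basic elements. In case (S1) this embeds $Z^*$ in a finite power of $\Fun(X'^{k_0})$. In case (S2) it embeds $Z^*$ in a finite power of $(\K^{[N]})^{\otimes k_0}$. So $Z^*$ is effective, and so is $G^*$. Taking $a$-fold differences maps the functions of degree at most $a$ to $(G^*)^{\otimes a}\otimes\Fun(X'^k)$, and the kernel consists of the functions of smaller degree. By Lemma \ref{lem:eff} and induction on $a$, the functions of degree at most $a$ form an effective representation. Any finite list has bounded degree.

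Suppose $q\ne p$. By Lemma \ref{lem:eff} it suffices to compute the relations among functions $g_j$ that have characters $\lambda_j$. Let $P$ be the corresponding free representation, with basis elements $(j,\pi)$. Choose for each $j$ a nowhere zero function $u_j$ with character $\lambda_j$. Let $Q\leq P\otimes P$ be spanned by those $(j,\pi)\otimes(j',\rho)$ for which $\pi^*\lambda_j=\rho^*\lambda_{j'}$. This condition depends only on $j,j'$ and the image of $(\pi,\rho)$, so $Q$ is a computable free summand. Define
$$Q\to\Fun(X'^k)\otimes P,\qquad (j,\pi)\otimes(j',\rho)\mapsto\frac{\pi^*g_j}{\rho^*u_{j'}}\otimes(j',\rho).$$
We can compute generators of its kernel. Every relation among the $\pi^*g_j$ is a sum of relations that each involve a single character. Therefore forgetting $(j',\rho)$ maps this kernel onto the kernel of $P\to\Fun(X^k)$.
\end{proof}

\begin{lem}\label{lem:gen}
One can compute a finite generating algebra for each $\var_i$.
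\end{lem}

\begin{proof}
Suppose that $B$ generates $\W$, and take $p=q$. The embedding $X\leq B^{B^N}$ gives an embedding $Z\leq Z(B)^{B^N}$. Its dual is a map from the free representation $Z(B)^*\otimes\K[B^N]$ to $Z^*$. Compute $b\geq|B|$ such that the kernel is generated in lengths at most $b$. We show that $X_b'$ generates $\W'$.

Let $s,t\in X$ be such that $s\approx t$ holds in $X'_b$. Since $b\geq|B|$, the values of $s$ and $t$ in $B$ are always $\theta_{i+1}$-related, so $s-t\in Z(B)^{B^N}$. A functional $\pi^*\xi$, with $\xi$ one of our generators, takes on $s-t$ the value $\xi(\pi s-\pi t)=0$. Hence $s-t\in Z$, and $s\approx t$ holds in $\W'$.
\end{proof}

\section{Local and Global Boundedness}

A function on $X^k$ has \textbf{index at most $r$} if it factors through $(X/\kappa)^k$ for a congruence $\kappa$ with at most $r$ classes. Let $J_r$ be the span of all such functions into $\K$. We use the same notation, coordinatewise, for vector valued functions and cochains.

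The spaces $J_r$ are preserved by pulling back along homomorphisms and by substituting polynomial operations, such as translations, for arguments. Also $J_rJ_s\subseteq J_{rs}$. Identifying $\kappa$-related generators shows that the representation $J_r$ is generated in lengths at most $r$.

A property of a function $g$ holds \textbf{$n$-locally} if it holds for $g\phi$ whenever $\phi:X_n\to X$. In this section, every bound $n,R,r_1,r_2,\dots$ is computable from $\A,\K,k,r$ and the module $L$, if there is one. None of them depends on $N$.

\begin{lem}\label{lem:descent}
There is an $R$ such that each $G$-invariant member of $J_r$ is in $J_R$ as a function on $X'^k$.
\end{lem}

\begin{proof}
The invariant members of $J_r$ form the common kernel of finitely many maps to $\Fun(X^{k+k_0})$, namely the differences along $z(\tup t)$ in one argument, with $\tup t$ variable. By Proposition \ref{prop:fun} we can compute a length $b$ that bounds generators of this kernel. Take $R=|X_b'|$.
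\end{proof}

\begin{lem}\label{lem:integrate}
There is an $R$ with the following properties.
\begin{enumerate}
\item If $D_zg\in J_r$ for all $z\in G$, then $g\in J_R+\Fun(X'^k)$.
\item If functions $\gamma_z$, $z\in G$, satisfy $\gamma_{z+z'}(x)\equiv\gamma_z(x)+\gamma_{z'}(x+z)$ modulo $J_r$, then there is a function $\sigma$ with $\gamma_z-D_z\sigma\in J_R$ for all $z$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $q\neq p$. For (1), subtract from $g$ the average of its translates. For (2), let $-\sigma$ be the average of the $\gamma_z$.

Suppose $q=p$, and let $B$ generate $\W$ as in Lemma \ref{lem:gen}. There is a map $\zeta:B\to Z(B)$ with $\zeta(b+z)=\zeta(b)+z$, and homomorphisms into $B$ separate the points of $X$. Composing these maps with functionals on $Z(B)$, we find functions $\zeta_1,\dots,\zeta_M:X^k\to\Z_p$ of index at most $|B|$, and a basis $b_1,\dots,b_M$ of $G$, such that $\zeta_j(x+\sum_a z_ab_a)=\zeta_j(x)+z_j$. Put
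$$P_jx=x-\sum_{a\geq j}\zeta_a(x)b_a .$$
Then $P_1$ is $G$-invariant and $P_{M+1}$ is the identity.

We claim that there is an $R$ such that
\begin{equation}\label{eq:proj}
x\mapsto g_{\zeta_j(x)}(P_jx)\ \text{ is in $J_R$ whenever } g_0,\dots,g_{p-1}\in J_r .
\end{equation}
It suffices to treat one $g_a$, factoring through a congruence $\kappa$ of index at most $r$. The group $G$ acts on $(X/\kappa)^k$ through a quotient of order at most $r^k$. The indicator that $x-P_jx$ has a given image in this quotient is a polynomial of degree at most $r^k$ in $\zeta_1,\dots,\zeta_M$. Where this image is fixed, $g_a(P_jx)$ is a fixed translate of $g_a$. So $R=r|B|^{r^k+p}$ works.

For (1), observe that
$$g(x)-g(P_1x)=\sum_j (D_{\zeta_j(x)b_j}g)(P_jx),$$
which is in $J_R$ by \eqref{eq:proj}.

For (2), write $\gamma(x,y)=\gamma_{y-x}(x)$ and $\omega(x,y,w)=\gamma(x,y)+\gamma(y,w)-\gamma(x,w)$ for points of one orbit. By hypothesis $\omega$ is in $J_r$ as a function of $x$ when $y-x$ and $w-x$ are fixed. Set $\sigma(x)=\sum_j\gamma(P_jx,P_{j+1}x)$. Fix $z$ and put $y=x+z$. Telescoping gives
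\begin{align*}
\gamma(x,y)+\sigma(x)-\sigma(y)={}&\omega(P_1x,P_1x,P_1x)+\sum_j\omega(P_jx,P_{j+1}x,P_{j+1}y)\\
&-\sum_j\omega(P_jx,P_jy,P_{j+1}y).
\end{align*}
In each term with index $j$, the differences between the arguments are determined by $z$ and $\zeta_j(x)$. So every term is in $J_R$ by \eqref{eq:proj}.
\end{proof}

The next proof is the minimization procedure for automata from \cite{moore}.

\begin{lem}\label{lem:moore}
There is an $n$ such that a function on $X^k$, with values in any set, has index at most $r$ if this is true $n$-locally.
\end{lem}

\begin{proof}
Let $a\sim_0b$ if replacing $a$ by $b$ in one argument never changes the value. Let $a\sim_{j+1}b$ if $a\sim_jb$ and $t(a)\sim_jt(b)$ for every $t$ obtained from a basic operation by fixing all arguments but one. The number of classes increases until the sequence stabilizes at a congruence through which the function factors. If this congruence has more than $r$ classes, then so does $\sim_r$. A bounded number of parameters then distinguishes $r+1$ elements pairwise. Together with these elements they lie in the image of some $X_n\to X$, which is a contradiction.
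\end{proof}

\begin{prop}\label{prop:local}
There are $n$ and $R$ such that every function on $X^k$ that is $n$-locally in $J_r$ is in $J_R$.
\end{prop}

\begin{proof}
The statement is clear for the trivial variety. Assume it for $\W'$ and all $r$. By Lemma \ref{lem:descent} it then holds for $G$-invariant functions on $X^k$. Notice that a translate of $g$ is $(n-k-1)$-locally in $J_r$, since a translation is a polynomial map with $k+1$ parameters. In what follows, $n$ is chosen last, large enough for the boundedly many steps taken.

Suppose $q=p$. Members of $J_r$ have degree less than $r^k$. The value of an $r^k$-fold difference along basic elements involves at most $k+k_0r^k$ elements of $X$, so $g$ also has degree less than $r^k$. We use induction on the degree. Each $D_zg$ has smaller degree, so it is in some $J_{r_1}$. By Lemma \ref{lem:integrate}(1), $g$ is the sum of a member of some $J_{r_2}$, with $r_2\geq r$, and an invariant function. The latter is locally in $J_{r_2}$, and the invariant case applies.

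Suppose $q\neq p$. The components of $g$ are locally in $J_r$, so we may assume that $g$ is nonzero and has a character $\lambda=(\lambda_1,\dots,\lambda_k)$. Consider the function
$$\Gamma(\tup t)=\big(\lambda_j(z(\tup t))\big)_{j\in[k],\ z\in Z(X_{k_0})}$$
on $X^{k_0}$. Let $\phi:X_n\to X$ be such that $g\phi\neq0$, which can be arranged by adding $k$ generators. Since $g\phi\in J_r$, some function that factors through a congruence $\kappa$ of index at most $r$ has a nonzero component with character $\lambda\phi$. So $\lambda\phi$ is trivial on the elements that act trivially modulo $\kappa$, and $\Gamma\phi$ factors through $\kappa$. By Lemma \ref{lem:moore}, $\Gamma$ itself factors through a congruence of index at most $r$.

Let $\pi:X\to X_b$, with $b\le r$, identify the generators related by this congruence, and let $\iota$ be a section of $\pi$. The characters $\lambda$ and $\lambda\iota\pi$ agree on basic elements, so they are equal. Pull back a nowhere zero function with character $\lambda\iota$ from $X_b^k$. This gives a nowhere zero function $u$ with character $\lambda$ and index at most $|X_r|$. Now $g/u$ is invariant and locally in $J_{r|X_r|}$. Apply the invariant case and multiply by $u$.
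\end{proof}

We now pass from functions to cochains. They take values in $L\otimes\K$, where $L\in\mathcal L$ has exponent $p$.

\begin{prop}\label{prop:cochain}
There are $n$ and $R$ such that the following hold on $X$.
\begin{enumerate}
\item If $\delta\sigma\in J_r$, then $\sigma\in J_R$.
\item If a cochain $c$ is $n$-locally a coboundary modulo $J_r$, then it is a coboundary modulo $J_R$.
\end{enumerate}
\end{prop}

\begin{proof}
Again we assume the result for $\W'$. Fix $o\in X$. For a cochain $c$ and $z\in Z$ put
$$\Delta_z(x,y,w)=c_m(x+z,y,w)-c_m(x,y,w),\qquad\gamma_z(x)=\Delta_z(x,x,o).$$
These are in $J_r$ if $c$ is. For $c=\delta\sigma$ they are
\begin{equation}\label{eq:cob}
\Delta_z(x,y,w)=D_z\sigma(x)-D_z\sigma(m(x,y,w)),\qquad\gamma_z(x)=D_z\sigma(x)-D_z\sigma(o).
\end{equation}

(1) By \eqref{eq:cob}, every $D_z\sigma$ is in $J_r$. By Lemma \ref{lem:integrate}(1), $\sigma$ is congruent modulo some $J_{r_1}$ to a function $\sigma'$ on $X'$. Apply Lemma \ref{lem:descent} to $\delta\sigma'$, and then the result for $\W'$.

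(2) We choose bounds $r\leq r_1\leq r_2\leq\cdots$ in turn, and choose $n$ last. Let $z$ be basic. After adding $k_0+1$ generators, any $\phi:X_n\to X$ has $o$ in its image and $z$ in the image of $Z(X_n)$. So by \eqref{eq:cob} the function
$$\Delta_z(x,y,w)-\gamma_z(x)+\gamma_z(m(x,y,w))$$
is locally in $J_r$. It is in $J_{r_1}$ by Proposition \ref{prop:local}. For $z$ arbitrary and $z'$ basic we get
$$\gamma_{z+z'}(x)=\gamma_z(x)+\Delta_{z'}(x+z,x,o)\equiv\gamma_z(x)+\gamma_{z'}(x+z)\pmod{J_{r_1}}.$$
Since $J_{r_1}$ is closed under sums and translations, this congruence extends to sums $z'$ of basic elements, that is, to all $z'$. By Lemma \ref{lem:integrate}(2) we may subtract a coboundary from $c$ so that every $\gamma_z$ is in $J_{r_2}$.

Now take $\phi:X_n\to X$ with $o$ in its image, and write $c\phi\equiv\delta\sigma$ modulo $J_r$. By \eqref{eq:cob}, $D_z\sigma\in J_{r_2}$ for all $z\in Z(X_n)$. Lemma \ref{lem:integrate}(1) shows that
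\begin{equation}\label{eq:inv}
c\phi\equiv\delta\sigma'\pmod{J_{r_3}}\quad\text{for a function $\sigma'$ on $X_n'$.}
\end{equation}
Hence the difference of $c_f$ along a basic element, in any one argument, is locally in $J_{r_3}$, and so is in $J_{r_4}$. All differences of $c_f$ are sums of translates of these. By Lemma \ref{lem:integrate}(1) again, $c$ is congruent modulo $J_{r_5}$ to a cochain $c'$ on $X'$. By \eqref{eq:inv} and Lemma \ref{lem:descent}, $c'$ is locally a coboundary modulo $J_{r_6}$ in $\W'$. The result for $\W'$ finishes the proof.
\end{proof}

\begin{thm}\label{thm:fg}
The representation $H_L\otimes\K$ is effective. One can compute $n$ and a subfunctor $H_L'$, given by finitely many generators as a representation, that contains all of its $n$-null elements.
\end{thm}

\begin{proof}
Apply Proposition \ref{prop:cochain} to $\W=\var$. A finite list of cochains lies in some $J_r$. By (1), the relations among their pullbacks modulo all coboundaries are the same as modulo the finitely generated representation $\delta J_R$. These are computable by Proposition \ref{prop:fun} and Lemma \ref{lem:eff}. For the second assertion apply (2) with $r=1$, and let $H_L'$ be the image of $J_R$.
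\end{proof}

\section{Obstructions}\label{sec:obs}

In this section $H$ is a contravariant functor from the algebras $F_N$ to finite dimensional $\K$-spaces.

\subsection{Forms and Cubes}

A \textbf{form} on a finite algebra $C\in\var$ is a family of elements $h[\tup c]\in H(F_n)$, for $n\geq1$ and $\tup c\in C^n$, such that $h[\tup c][\tup s]=h[\tup s(\tup c)]$. A form is determined by its value on a generating tuple. For $h\in H(F_N)$ set
$$\alpha(h)=\{\langle a,b\rangle: h[\tup x,a]=h[\tup x,b]\}.$$
Substituting terms in $\tup x$ and the last variable shows that $\alpha(h)$ is a congruence of $F_N$, and that $h[\tup t]$ depends only on $\tup t$ modulo $\alpha(h)$. So $h$ defines a form on $F_N/\beta$ exactly when $\beta\leq\alpha(h)$.

Let $h$ be a form on $C$, let $\tup c$ generate $C$, and let $Z$ be the module of a central congruence. For $\mu:Z^M\to\K$ put
$$h^\mu=\sum_{\tup z\in Z^M}\mu(\tup z)\,h[\tup c,c_1+z_1,\dots,c_1+z_M].$$
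A special case is the alternating sum over a cube,
$$h\langle z_1,\dots,z_M\rangle=\sum_{\tup s\in\{0,1\}^M}(-1)^{s_1+\dots+s_M}\,h[\tup c,c_1+s_1z_1,\dots,c_1+s_Mz_M].$$

\begin{defn}
An \textbf{obstruction} in $H$ consists of $C,\tup c,h,Z$ as above and an element $z\in Z$ with $pz=0$, such that $h\langle z,\dots,z\rangle\neq0$ for every number $M$ of entries.
\end{defn}

The classes $h_u$ of Example \ref{ex:36} define a form on $\Z_2$, and this form is an obstruction.

\begin{lem}\label{lem:suff}
If $H$ has an obstruction, then it has nonzero $n$-null elements for every $n$.
\end{lem}

\begin{proof}
We may assume that $pZ=0$. For an $n$-tuple of terms $\tup t$, Proposition \ref{prop:central} gives
$$\tup t(\tup c,c_1+s_1z,\dots,c_1+s_Mz)=\tup a+\textstyle\sum_js_j\tup u_j$$
with $\tup a\in C^n$ and $\tup u_j\in Z^n$. So $h\langle z,\dots,z\rangle[\tup t]$ is, up to sign, an $M$-fold difference of a function on $Z^n$. It vanishes when $M\geq|Z|^n$.
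\end{proof}

\begin{lem}\label{lem:test}
If $H$ is effective as a representation, then it is decidable whether given data form an obstruction.
\end{lem}

\begin{proof}
Let $T_M\leq\K[\Z_p^M]$ be the space of linear relations among the elements $h[\tup c,c_1+s_1z,\dots,c_1+s_Mz]$, for $\tup s\in\Z_p^M$. If every $T_M$ is zero, then we have an obstruction.

Suppose that $T_M\neq0$. Each affine map $\Z_p^M\to\Z_p^{M'}$ is induced by a substitution, so it carries $T_M$ into $T_{M'}$. In particular, $T_M$ is a nonzero ideal of the group algebra, and so it contains the sum of all group elements. Therefore $T_{M'}$ contains $\prod_{j=1}^M([\tup v_j]-1)^{p-1}$ for all $\tup v_j\in\Z_p^{M'}$. Let $I$ be the augmentation ideal and $a=M(p-1)$. The map $\tup v\mapsto[\tup v]-1$ is additive modulo $I^2$, so by polarization these products span $I^a/I^{a+1}$. Since $I$ is nilpotent, $I^a\leq T_{M'}$. Taking $M'=a$ shows that the data are not an obstruction.

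It remains to test whether all $T_M$ vanish. Consider words $w$ over the disjoint union of $[N]$ and $\Z_p$ that use every letter of $[N]$, where $N$ is the length of $\tup c$. Interpret $j\in[N]$ as $c_j$ and $s\in\Z_p$ as $c_1+sz$. Let $\bar w$ be obtained by replacing all letters from $\Z_p$ with one new symbol. Then $w\mapsto h[w]\otimes\bar w$ maps a free representation to an effective one. For fixed $\bar w$, permuting positions and deleting repeated letters of $[N]$ identifies the relations among the $h[w]$ with some $T_M$. So all $T_M$ vanish exactly when the kernel is zero, and we can compute the kernel.
\end{proof}

\subsection{Functors Without Obstructions}

Assume now that $H$ is generated by $H(F_s)$, so that each $H(F_N)$ is spanned by the $g[\tup t]$ with $g\in H(F_s)$ and $\tup t\in F_s^N$. Assume also that $H$ has no obstruction.

If $h\langle z_1,\dots,z_M\rangle=0$, then this remains true after permuting the entries or appending more. By the pigeonhole principle, for every form $h$ and every $Z$ with $pZ=0$,
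\begin{equation}\label{eq:vanish}
h\langle z_1,\dots,z_M\rangle=0\ \text{ for all large $M$ and all }z_1,\dots,z_M\in Z.
\end{equation}

Say that $h\in H(F_N)$ has \textbf{level $(i,r)$} if $\alpha(h)\geq\theta_i\meet\kappa$ for some congruence $\kappa$ of index at most $r$. Every element has level $(0,1)$. We move a null element up the central series until it reaches $\theta_e$, where the problem becomes linear.

\begin{lem}\label{lem:climb}
Let $i<e$. If there is a nonzero $n$-null element of level $(i,r)$, then there is one of level $(i+1,r|F_s|)$.
\end{lem}

\begin{proof}
Let $h\in H(F_N)$ and $\kappa$ be given. View $h$ as a form on $C=F_N/(\theta_i\meet\kappa)$, with $\tup c$ the image of $\tup x$. The congruence $\theta_{i+1}\meet\kappa$ is central in $C$, and its module $Z$ is annihilated by $q_i$. Every $h^\mu$ is $n$-null. We will find $\mu$ with $h^\mu\neq0$ and a congruence $\kappa'\leq\kappa$ of index at most $r|F_s|$, such that
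\begin{equation}\label{eq:blind}
\sum_{\tup z}\mu(\tup z)\,h[\tup c,c_1+\tup z,c_1+z]=\sum_{\tup z}\mu(\tup z)\,h[\tup c,c_1+\tup z,c_1]
\end{equation}
whenever $z\in Z$ is the difference of a pair in $\theta_{i+1}\meet\kappa'$. Here $c_1+\tup z$ abbreviates $(c_1+z_1,\dots,c_1+z_M)$.

If $q_i=p$, use \eqref{eq:vanish} to choose a nonzero $h^\mu=h\langle z_1,\dots,z_M\rangle$ with $M\geq0$ maximal. Then \eqref{eq:blind} holds with $\kappa'=\kappa$.

If $q_i\neq p$, choose a product $\mu=\lambda_1\otimes\dots\otimes\lambda_M$ of characters with $h^\mu\neq0$, such that $Z_0=\bigcap_j\ker\lambda_j$ is minimal. We allow $M=0$. Then $h^{\mu\otimes\lambda}=0$ for every $\lambda$ that is nontrivial on $Z_0$. By Fourier inversion, \eqref{eq:blind} holds for $z\in Z_0$.

To find $\kappa'$, write the generators of $F_{N+M}$ as $\tup x,\tup y$. Consider the substitutions that replace one $y_j$ by $m(y_j,b,a)$, where $\langle a,b\rangle\in\theta_{i+1}\meet\kappa$. They have $h^\mu$ as a common eigenvector, with eigenvalues $\lambda_j(b-a)$. For $\phi:F_N\to F_s$, let $U_\phi$ be the span of all $g[\phi\tup x,\tup t]$ with $g\in H(F_s)$ and $\tup t\in F_s^M$. These spaces are invariant under our substitutions, and their sum is $H(F_{N+M})$. So the line through $h^\mu$ is isomorphic to a composition factor of one $U_\phi$. A substitution with $\phi(a)=\phi(b)$ acts trivially on $U_\phi$, and so has eigenvalue $1$. We may therefore take $\kappa'=\kappa\meet\ker\phi$.

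In both cases, let $\rho:F_{N+M}\to F_N$ fix $\tup x$ and send each $y_j$ to $x_1$. We show that $\alpha(h^\mu)\geq\theta_{i+1}\meet\rho^{-1}(\kappa')$. Take $\langle a,b\rangle$ in the right side. Let $\psi_{\tup z}:F_{N+M}\to C$ send $(\tup x,\tup y)$ to $(\tup c,c_1+\tup z)$. Since $Z\in\var_e$ and $\langle a,b\rangle\in\theta_e$, \eqref{eq:diff} shows that $z=\psi_{\tup z}(b)-\psi_{\tup z}(a)$ is independent of $\tup z$. Taking $\tup z=0$, we see that \eqref{eq:blind} applies to $z$. Substitute $m(w,x_1,a)$ for the last variable $w$ in \eqref{eq:blind}. The result is $h^\mu[\tup x,\tup y,b]=h^\mu[\tup x,\tup y,a]$.
\end{proof}

\begin{lem}\label{lem:top}
For each $r$ there is an $n$ such that every $n$-null element of level $(e,r)$ is zero.
\end{lem}

\begin{proof}
Let $\Lambda$ be the product of the finitely many cyclic modules in $\var_e$. An element of level $(e,r)$ is a form on $C=F_N/(\theta_e\meet\kappa)$. In this algebra $\kappa$ is central, and its module is a quotient of some $\Lambda^M$. Choose a homomorphism $F_r\to C$ that is onto modulo $\kappa$. Adding the two maps gives a homomorphism from $F_r\times\Lambda^M$ onto $C$. So it suffices to find an $n$, independent of $M$, such that a form on $F_r\times\Lambda^M$ is zero if it vanishes on all $n$-tuples. Let $Q(M)$ be the space of forms on $F_r\times\Lambda^M$. We will apply Proposition \ref{prop:noeth} first to $Q$ and then to its dual.

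A surjection $[M]\to[M']$ gives a summation map $\Lambda^M\to\Lambda^{M'}$, and these maps make $Q$ a representation. Evaluate forms at the generators $(x_j,0)$ and $(x_1,u)$, where $u$ ranges over each of the $M$ copies of $\Lambda$. This embeds $Q$ in the representation $M\mapsto H(F_{r+|\Lambda|M})$. The latter is a quotient of a finite power of $\K[(F_s^\Lambda)^M]$. Hence $Q$ is finitely generated. In particular, there are forms $g_1,\dots,g_t$ on one algebra $F_r\times\Lambda^b$ such that $Q(M)$ is spanned by their pullbacks $g_j^\phi$ along module homomorphisms $\phi:\Lambda^M\to\Lambda^b$. We view $\phi$ as an element of $\Theta^M$, where $\Theta=\Hom(\Lambda,\Lambda^b)$. This group has squarefree exponent dividing $d$.

Apply \eqref{eq:vanish} to each $g_j$ and the $p$-part of $\Lambda^b$. There is an $a$ such that all the cube sums with $a$ entries vanish. Consider an $a$-fold difference of $\tup v\mapsto g_j[\tup v]$, each step of which moves one coordinate by an element of this $p$-part. It is a substitution instance of such a cube sum, so it vanishes too. Consequently $\phi\mapsto g_j^\phi$ has degree less than $a$ along the $p$-part of $\Theta^M$.

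Let $P(M)$ be the space of all functions $\Theta^M\to\K$ with this property. We have an embedding
$$Q(M)^*\to P(M)^t,\qquad\xi\mapsto\big(\phi\mapsto\xi(g_j^\phi)\big)_{j}.$$
A surjection $[M]\to[M']$ also gives a diagonal map $\Lambda^{M'}\to\Lambda^M$. These maps make $Q^*$ a representation, and the embedding is a map of representations when $P$ acts through the summation maps $\Theta^M\to\Theta^{M'}$.

The space $P(M)$ is spanned by products of one character $\Theta^M\to\K^\times$ and fewer than $a$ homomorphisms $\Theta^M\to\Z_p$. Group together the coordinates on which all the factors of such a product agree. This exhibits the product as a pullback from length at most $|\Theta|^a$. So $P$ is finitely generated, and therefore $Q^*$ is generated in lengths at most some $M_0$. This says that every nonzero form has a nonzero restriction to a copy of $F_r\times\Lambda^{M'}$ with $M'\leq M_0$. Take $n=|F_r||\Lambda|^{M_0}$.
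\end{proof}

\begin{thm}\label{thm:obs}
Let $H$ be generated by some $H(F_s)$. Then $H$ has nonzero $n$-null elements for every $n$ if and only if it has an obstruction.
\end{thm}

\begin{proof}
One direction is Lemma \ref{lem:suff}. If there is no obstruction, take $n$ from Lemma \ref{lem:top} for $r=|F_s|^e$. By Lemma \ref{lem:climb}, a nonzero $n$-null element would give one of level $(e,r)$.
\end{proof}

\section{The Finite Basis Problem}

For each $L\in\mathcal L$ we take $p$ to be the exponent of $L$ and choose $\K$ accordingly. Being $n$-null is a linear condition, so $H_L\otimes\K$ has a nonzero $n$-null element exactly when $H_L$ does.

\begin{thm}\label{thm:char}
The following are equivalent.
\begin{enumerate}
\item $\A$ is not finitely based.
\item For some $L\in\mathcal L$, the functor $H_L'$ has an obstruction.
\item For some $L\in\mathcal L$, the functor $H_L\otimes\K$ has an obstruction.
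\end{enumerate}
\end{thm}

\begin{proof}
Assume (1). Since $\mathcal L$ is finite, Proposition \ref{prop:reduce} gives one $L$ with nonzero $n$-null elements for every $n$. Then (2) follows from Theorems \ref{thm:fg} and \ref{thm:obs}. Clearly (2) implies (3), and (3) implies (1) by Lemma \ref{lem:suff} and Proposition \ref{prop:reduce}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Compute $\mathcal L$. By Theorem \ref{thm:fg}, compute generators of each $H'_L$ and a number $n_0\geq k_0$ such that the $H'_L$ contain all $n_0$-null elements. Now run two searches in parallel.

The first considers $n=n_0,n_0+1,\dots$. The $n$-null elements form the kernel of the map of representations
$$H_L'(F_N)\to\Fun(F_N^n)\otimes H_L'(F_n),\qquad h\mapsto(\tup t\mapsto h[\tup t]).$$
The target is effective by Proposition \ref{prop:fun}, so we can test whether this kernel is zero. If it is zero for every $L$, then $\var=\var^{(n)}$ by Proposition \ref{prop:reduce}, and we output Birkhoff's basis. This search ends exactly when $\A$ is finitely based.

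The second enumerates the candidates for an obstruction. These are finite objects, because a form is given by a class $h$ and a congruence $\beta\leq\alpha(h)$. Each candidate is tested by Lemma \ref{lem:test}, which applies by Theorem \ref{thm:fg}. By Theorem \ref{thm:char}, this search ends exactly when $\A$ is not finitely based.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:envelope}]
Let $\mathcal U=\var^{(k_0)}$, and let $c_0$ be its nilpotence class. We first enlarge an arbitrary finitely generated $\W\subseteq\mathcal U$. Apply Theorem \ref{thm:fg} and Proposition \ref{prop:noeth} to $\W$. For some $n\geq k_0$, the $n$-null classes of each $H_L$ are sums of pullbacks of finitely many of them. Let $\W^+\subseteq\mathcal U$ be generated by $\W$ and the corresponding finitely many algebras $E(c)$.

Now $E(c\phi)$ embeds in the product of $E(c)$ with a free algebra of $\W$, and $E(c+c')$ is a quotient of a subalgebra of $E(c)\times E(c')$. So $\W^+$ contains $E(c)$ for every $n$-null $c$. Pulling back to a free algebra, we conclude that $\W^+$ contains each member of $\W^{(n)}$ that has a minimal congruence with finite quotient in $\W$.

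Put $\W_0=\var$ and $\W_{j+1}=\W_j^+$ for $j<t=c_0|F_2|$. Let $n$ exceed all the numbers used in these steps. Take a finitely generated $C\in\var^{(n)}$, and let $\tau_j$ be its least congruence with quotient in $\W_j$. By construction $\tau_{j+1}$ lies below $\tau_j$ and below every lower cover of $\tau_j$.

Let $\beta>\beta'$ be consecutive terms of the lower central series of $C$, and suppose that $\tau_j\leq\beta$. Let $S_j$ be the module of $(\tau_j\join\beta')/\beta'$. By modularity, each maximal submodule of $S_j$ comes from a lower cover of $\tau_j$. So $S_{j+1}$ lies in the radical of $S_j$. All modules in $\mathcal U$ are modules, in the usual sense, over the ring of maps $z\mapsto u(0,z)$ with $u\in F_2$. This ring has at most $|F_2|$ elements, so the $|F_2|$th power of its radical is zero. Hence $\tau_{j+|F_2|}\leq\beta'$, and after $t$ steps we have $\tau_t=0$.

Thus $\var^{(n)}\subseteq\W_t$. By \cite{am}, every subvariety of a finitely generated Mal'cev variety is finitely generated. Let $\mathbb B$ be a finite algebra that generates $\var^{(n)}$. Then $\mathbb B$ is nilpotent, and $\A\times\mathbb B$ generates the finitely based Mal'cev variety $\var^{(n)}$.
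\end{proof}

\begin{thebibliography}{99}

\bibitem{am} E. Aichinger and P. Mayr, Finitely generated equational classes, \emph{J. Pure Appl. Algebra} 220 (2016), 2816--2827.

\bibitem{amm} E. Aichinger, P. Mayr and R. McKenzie, On the number of finite algebraic structures, \emph{J. Eur. Math. Soc.} 16 (2014), 1673--1686.

\bibitem{aichmud} E. Aichinger and N. Mudrinski, Some applications of higher commutators in Mal'cev algebras, \emph{Algebra Universalis} 63 (2010), 367--403.

\bibitem{birk} G. Birkhoff, On the structure of abstract algebras, \emph{Proc. Cambridge Philos. Soc.} 31 (1935), 433--454.

\bibitem{bryant} R. M. Bryant, The laws of finite pointed groups, \emph{Bull. London Math. Soc.} 14 (1982), 119--123.

\bibitem{bul} A. Bulatov, On the number of finite Mal'tsev algebras, \emph{Contributions to General Algebra} 13 (2001), 41--54.

\bibitem{fm} R. Freese and R. McKenzie, \emph{Commutator Theory for Congruence Modular Varieties}, London Math. Soc. Lecture Note Series 125, Cambridge University Press, 1987.

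\bibitem{kr} T. Kaufman and D. Ron, Testing polynomials over general fields, \emph{SIAM J. Comput.} 36 (2006), 779--802.

\bibitem{kearnes} K. A. Kearnes, Congruence modular varieties with small free spectra, \emph{Algebra Universalis} 42 (1999), 165--181.

\bibitem{kuhn} N. J. Kuhn, Generic representation theory of finite fields in nondescribing characteristic, \emph{Adv. Math.} 272 (2015), 598--610.

\bibitem{lyndon} R. C. Lyndon, Two notes on nilpotent groups, \emph{Proc. Amer. Math. Soc.} 3 (1952), 579--583.

\bibitem{mayr} P. Mayr, Vaughan-Lee's nilpotent loop of size 12 is finitely based, \emph{Algebra Universalis} 85 (2024).

\bibitem{mw} P. Mayr and P. Wynne, Clonoids between modules, \emph{Internat. J. Algebra Comput.} 34 (2024).

\bibitem{mck} R. McKenzie, Tarski's finite basis problem is undecidable, \emph{Internat. J. Algebra Comput.} 6 (1996), 49--104.

\bibitem{moore} E. F. Moore, Gedanken-experiments on sequential machines, in \emph{Automata Studies}, Princeton University Press, 1956, 129--153.

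\bibitem{moorhead} A. Moorhead, Higher commutator theory for congruence modular varieties, \emph{J. Algebra} 513 (2018), 133--158.

\bibitem{ss} S. V Sam and A. Snowden, Gr\"obner methods for representations of combinatorial categories, \emph{J. Amer. Math. Soc.} 30 (2017), 159--203.

\bibitem{vl} M. R. Vaughan-Lee, Nilpotence in permutable varieties, in \emph{Universal Algebra and Lattice Theory}, Lecture Notes in Math. 1004, Springer, 1983, 293--308.

\end{thebibliography}

\end{document}
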